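\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{cnstr}[dfn]{Construction}
\newtheorem{exm}[dfn]{Example}
\newtheorem{qst}[dfn]{Question}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}

\newcommand{\SH}{\mathrm{SH}_{\mathrm{nc}}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
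\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}

\title{The localization theorem fails for noncommutative motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Robalo's motivic homotopy theory of noncommutative spaces does not satisfy the Morel--Voevodsky localization theorem. It therefore does not carry a six-functor formalism in the sense of Ayoub and Cisinski--D\'eglise. Over a reduced noetherian ring, localization fails for every closed immersion that is not open: there is a nonzero compact motive that vanishes on both strata. The theory also fails to be nil-invariant, in every characteristic. For localizing invariants we recover a gluing statement by replacing the closed stratum with its formal completion.
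\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Much of the functoriality of motivic homotopy theory rests on one theorem. If $i\colon Z\to S$ is a closed immersion with open complement $j\colon U\to S$, then Morel and Voevodsky \cite{MV99} show that every motivic spectrum $F$ over $S$ sits in a cofiber sequence
\begin{equation}\label{eq:loc}\tag{Loc}
j_\sharp j^*F\longrightarrow F\longrightarrow i_*i^*F .
\end{equation}
This \emph{localization property} is one of the axioms from which Ayoub \cite{Ayo07} and Cisinski--D\'eglise \cite{CD19} construct the six operations. It continues to hold in spectral algebraic geometry, by work of Khan \cite{Kha19}.

Robalo \cite{Rob15} defined a noncommutative version $\SH(R)$ of the stable motivic category over a commutative ring $R$. Smooth schemes are replaced by dg categories of finite type, and the unit represents homotopy $\K$-theory $\KH$. In his thesis \cite{Rob14} he began the construction of the six operations for $\SH$, but the localization property was left open. Applications such as \cite{BRTV18} instead realize dg categories in the commutative motivic category and use the six operations there.

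In this paper we answer the question in the negative. Let $R$ be a noetherian ring, $Z=\Spec R/I$ a closed subscheme and $U$ its complement.

\begin{ithm}[Theorem~\ref{thm:invisible}, Corollary~\ref{cor:reduced}]\label{thm:A}
Suppose that the underlying set of $Z$ is not open in $\Spec R$. Then there is a compact object $Y\in\SH(R)$ such that
\[
i^*Y=0,\qquad j^*Y=0,\qquad Y\otimes\Lambda\neq0\quad\text{for every nonzero ring }\Lambda .
\]
In particular, when $R$ is reduced, \eqref{eq:loc} holds for all $F$ if and only if $Z$ is open.
\end{ithm}

So localization is not restored by passing to rational or finite coefficients. The object $Y$ comes from a single connective dg algebra,
\[
T_f=R\langle\eta\rangle,\qquad |\eta|=1,\qquad d\eta=f,
\]
for a suitable $f\in I$. Over $Z$ this algebra is $\Aff^1$-contractible. Localization would then force every motive supported on $Z$ to take the same value on $R$ and on $T_f$. But $\KH$ with supports tells them apart. For example, if $R=\ZZ$ and $f=p$, the class of $\ZZ/p$ generates $\K_0(\ZZ\on p)$ and dies in $\K_0(T_p)$.

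The localization property also predicts that $\SH(R)$ is insensitive to nilpotent thickenings. This fails too, for a different reason. A \emph{jet leaving $Z$} is a morphism $\Spec\cO/\pi^m\to\Spec R$, with $\cO$ a discrete valuation ring and $\pi$ a uniformizer, that lands in the underlying set of $Z$ but does not factor through the scheme $Z$.

\begin{ithm}[Theorem~\ref{thm:jets}, Corollary~\ref{cor:nil}]\label{thm:B}
If there is a jet leaving $Z$, then $\KH$ with supports in $Z$ is not in the essential image of $i_*$. If $I$ is moreover nilpotent, then $i^*\colon\SH(R)\to\SH(R/I)$ is not an equivalence, and
\[
\KH(\cC)\longrightarrow\KH(\cC\otimes_RR/I)
\]
fails to be an equivalence for some $R$-linear category $\cC$ of finite type.
\end{ithm}

This applies to $\ZZ/p^{n+1}\to\ZZ/p^n$ and to $k[x]/x^{n+1}\to k[x]/x^n$, for all $n\geq1$, all primes $p$ and all fields $k$. The proof compares two matrix factorizations that agree modulo $I$. Some nilpotent thickenings admit no such jet, and for those we do not decide whether localization holds (Question~\ref{qst:remaining}).

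Theorem~\ref{thm:B} suggests that all thickenings of $Z$ should be used at once. For localizing invariants this is enough.

\begin{ithm}[Theorem~\ref{thm:formal}]\label{thm:C}
Write $i_n\colon\Spec R/I^n\to\Spec R$. Every finitary $\Aff^1$-invariant localizing invariant supported on $Z$ is a sequential colimit of objects $(i_n)_*G_n$ of $\SH(R)$. If the underlying set of $Z$ is not open, no single thickening suffices.
\end{ithm}

The closest earlier result is due to Efimov \cite{Efi25}. He computes refined periodic cyclic homology over $\QQ[x]$ and deduces that the universal finitary $\Aff^1$-invariant localizing invariant of $\QQ[x]$-linear categories is not truncating. This already exhibits sensitivity to nilpotents in characteristic zero. Our arguments are elementary and do not use his theory. They work in every characteristic and for reduced closed subschemes of regular schemes, and the obstruction is seen by $\KH$ itself. The algebras we use are familiar. Free quotients such as $T_f$ appear in \cite{DS07,LT23}, and endomorphism algebras of matrix factorizations are studied in \cite{Dyc11}. The $\K$-theoretic input is Quillen's d\'evissage \cite{Qui73} and the theorem of Land and Tamme that $\KH$ is truncating \cite{LT19}.

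Section~\ref{sec:motives} recalls $\SH$ and extracts two consequences of localization. Section~\ref{sec:free} proves Theorem~\ref{thm:A}, Section~\ref{sec:nil} proves Theorem~\ref{thm:B}, and Section~\ref{sec:formal} proves Theorem~\ref{thm:C}.

\subsection*{Conventions}
\begin{enumerate}
\item Categories are $\infty$-categories, gradings are homological, and tensor products are derived. Mapping spectra are written $\map$.
\item $\Cat_R$ is the category of small idempotent complete $R$-linear stable categories, or equivalently of dg categories over $R$ up to Morita equivalence. Verdier quotients are idempotent completed.
\item For a functor $F$ on $\Cat_R$ and an $R$-algebra $A$, we write $F(A)$ for $F(\Perf(A))$.
\item A \emph{localizing invariant} sends Verdier sequences to fiber sequences of spectra. It is \emph{finitary} if it preserves filtered colimits.
\item Throughout, $R$ is noetherian, $I\subset R$ is an ideal, $Z=\Spec R/I$ and $U=\Spec R\smallsetminus Z$. The perfect complexes supported on $Z$ form the category $\Perf(R\on I)$.
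\end{enumerate}

\section{Noncommutative motives over a base}\label{sec:motives}

\subsection{Robalo's category}

The category $\Cat_R$ is compactly generated. Its compact objects are said to be of \emph{finite type}, and they span a subcategory $\Cat_R^{\ft}$ closed under tensor products. If a dg algebra $A$ is obtained from $R$ by attaching finitely many cells, then $\Perf(A)$ is of finite type. For these facts see \cite{TV07,Rob15}.

A \emph{Nisnevich square} is a pullback square of finite type categories in which two parallel functors are Verdier quotients by a single object, and the induced functor between their kernels is an equivalence. We use the following description of Robalo's category \cite[\S3]{Rob15}. No further stabilization is needed in it, because the motive of the pointed projective line is already invertible.

\begin{dfn}\label{dfn:SH}
$\SH(R)$ is the category of functors $F\colon\Cat_R^{\ft}\to\Sp$ such that $F(0)=0$, $F$ sends Nisnevich squares to pullback squares, and $F(\cC)\to F(\cC\otimes_RR[t])$ is an equivalence for all $\cC$.
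\end{dfn}

These conditions are stable under colimits, so colimits in $\SH(R)$ are computed objectwise. Each finite type category $\cC$ therefore has a compact motive $h(\cC)$, characterized by $\map(h(\cC),F)=F(\cC)$. The functor $h$ is contravariant and symmetric monoidal, with $h(R)=\one$.

Base change along a map $\varphi\colon\Spec R'\to\Spec R$ preserves finite type categories and Nisnevich squares. It gives an adjunction $\varphi^*\dashv\varphi_*$, with $\varphi^*$ symmetric monoidal and
\[
\varphi^*h(\cC)=h(\cC\otimes_RR'),\qquad(\varphi_*G)(\cC)=G(\cC\otimes_RR').
\]

The category $\Perf(U)$ is the quotient of $\Perf(R)$ by a Koszul complex. Hence it is of finite type, and it is an idempotent algebra in $\Cat_R$. We define $\SH(U)$ in the same way from its finite type modules, which are the $\cC\in\Cat_R^{\ft}$ with $\cC\otimes_R\Perf(R\on I)=0$. Then $j^*$ is restriction to these categories, and it has a left adjoint $j_\sharp$. We say that $F$ is \emph{supported on $Z$} if $j^*F=0$.

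\begin{dfn}
The pair $(R,I)$ has the \emph{localization property} if \eqref{eq:loc} is a cofiber sequence for every $F\in\SH(R)$.
\end{dfn}

This has two immediate consequences.
\begin{enumerate}
\item[(L1)] An object $Y$ with $i^*Y=0$ and $j^*Y=0$ is zero.
\item[(L2)] An object supported on $Z$ lies in the essential image of $i_*$.
\end{enumerate}
We will contradict (L1) in Section~\ref{sec:free} and (L2) in Section~\ref{sec:nil}.

\subsection{Homotopy \texorpdfstring{$\K$}{K}-theory with supports}

A localizing invariant sends Nisnevich squares to pullback squares. So every $\Aff^1$-invariant localizing invariant restricts to an object of $\SH(R)$, which we denote by the same symbol. We need the following standard properties of $\KH$.
\begin{enumerate}
\item[(K1)] $\KH$ is a finitary $\Aff^1$-invariant localizing invariant \cite{Wei89,Tab15}. The same is then true of $\KH(-\otimes_R\cB)$ for any $\cB\in\Cat_R$, since tensoring with $\cB$ preserves Verdier sequences and filtered colimits.
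\item[(K2)] If $A$ is a connective dg ring and $J\subset\pi_0A$ is a nilpotent ideal, then $\KH(A)\to\KH(\pi_0A/J)$ is an equivalence \cite[Proposition 3.14, Corollary 3.5]{LT19}.
\item[(K3)] If $\cO$ is a discrete valuation ring with maximal ideal $\fm$ and residue field $k$, then restriction of scalars gives $\K(k)\simeq\KH(k)\simeq\KH(\Perf(\cO\on\fm))$. On $\pi_0$ the inverse is given by length. This is d\'evissage \cite{Qui73}, together with the agreement of $\K$ and $\KH$ on regular noetherian rings \cite{Wei89}.
\end{enumerate}

\begin{dfn}
\emph{Homotopy $\K$-theory with supports in $Z$} is
\[
\KH_Z(\cC)=\KH(\cC\otimes_R\Perf(R\on I)).
\]
\end{dfn}

This object is supported on $Z$. If $A$ is an $R$-algebra in which the elements of $I$ are nilpotent, then $\KH_Z(A)=\KH(A)$.

The next lemma lets us test membership in the image of $i_*$ on categories that are not of finite type.

\begin{lem}\label{lem:test}
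Let $F$ be a finitary $\Aff^1$-invariant localizing invariant that lies in the essential image of $i_*$. Let $\cA\to\cC_0$ and $\cA\to\cC_1$ be morphisms of $\Cat_R$. Suppose that $\cC_0\otimes_RR/I$ and $\cC_1\otimes_RR/I$ are equivalent as $R/I$-linear categories under $\cA\otimes_RR/I$. Then $F(\cC_0)$ and $F(\cC_1)$ are equivalent under $F(\cA)$.
\end{lem}

\begin{proof}
Write $F\simeq i_*G$. Since $\Cat_{R/I}$ is the ind-completion of $\Cat^{\ft}_{R/I}$, the functor $G$ extends to a functor $\widetilde G$ on $\Cat_{R/I}$ preserving filtered colimits. Both $F$ and $\widetilde G(-\otimes_RR/I)$ preserve filtered colimits, and they agree on $\Cat_R^{\ft}$. Hence they agree on $\Cat_R$, and the claim follows.
\end{proof}

\section{Motives that vanish on both strata}\label{sec:free}

\subsection{Free quotients}

\begin{cnstr}
For $f\in R$, let $T_f=R\langle\eta\rangle$ be the free associative $R$-algebra on one generator of degree $1$, with differential $d\eta=f$. It is connective, with $\pi_0T_f=R/f$. It has a single cell, so $\Perf(T_f)$ is of finite type. The unit $R\to T_f$ induces a map of motives, and we put
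\[
X_f=\cof\bigl(h(T_f)\to\one\bigr)\in\SH(R).
\]
\end{cnstr}

\begin{lem}\label{lem:contractible}
If $f\in I$, then $i^*X_f=0$.
\end{lem}

\begin{proof}
The algebra $T_f$ is semi-free over $R$. So $\overline T=T_f\otimes_RR/I$ is $(R/I)\langle\eta\rangle$ with zero differential. The augmentation $\eta\mapsto0$ is a retraction of the unit $R/I\to\overline T$. The algebra map
\[
\overline T\to\overline T[t],\qquad\eta\mapsto t\eta,
\]
specializes at $t=1$ to the identity, and at $t=0$ to the augmentation followed by the unit. Hence $G(R/I)\to G(\overline T)$ is an equivalence for every $G\in\SH(R/I)$. This says that $i^*X_f=0$.
\end{proof}

Over a discrete valuation ring, the unit of $T_f$ behaves in the opposite way on $\K$-theory with supports.

\begin{lem}\label{lem:null}
Let $\cO$ be a discrete valuation ring with maximal ideal $\fm$ and residue field $k$, and let $0\neq f\in\fm$. For $\cC\in\Cat_\cO$ put $F(\cC)=\KH(\cC\otimes_\cO\Perf(\cO\on\fm))$. Then $F(\cO)$ and $F(T_f)$ are both equivalent to $\K(k)$, and the map $F(\cO)\to F(T_f)$ is null.
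\end{lem}

\begin{proof}
We have $F(\cO)\simeq\K(k)$ by (K3). Over the fraction field of $\cO$ we have $1=d(\eta/f)$, so $T_f$ becomes zero there. Thus $F(T_f)=\KH(T_f)$. The map $\pi_0T_f=\cO/f\to k$ is surjective with nilpotent kernel, so (K2) identifies $\KH(T_f)$ with $\KH(k)=\K(k)$.

Under these identifications, $F(\cO)\to F(T_f)$ is induced by the functor
\[
\Phi\colon\Perf(k)\longrightarrow\Perf(\cO)\longrightarrow\Perf(k),\qquad V\mapsto V\otimes_\cO k .
\]
This functor is given by the bimodule $k\otimes_\cO k$, whose nonzero homotopy groups are $k$ in degree $0$ and $\fm/\fm^2$ in degree $1$. Both are isomorphic to the diagonal bimodule, since the left and right actions of $k$ are both induced by that of $\cO$. The Postnikov filtration therefore gives a cofiber sequence of exact functors $\Sigma\,\mathrm{id}\to\Phi\to\mathrm{id}$. By additivity, $\Phi$ induces the zero map.
\end{proof}

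\subsection{The counterexample}

\begin{thm}\label{thm:invisible}
Suppose that the underlying set of $Z$ is not open. Then there is $f\in I$ such that the compact object
\[
Y=X_f\otimes\cof\bigl(h(\Perf(U))\to\one\bigr)
\]
satisfies $i^*Y=0$ and $j^*Y=0$, and such that $Y\otimes\Lambda\neq0$ for every nonzero ring $\Lambda$.
\end{thm}

\begin{proof}
A closed subset of a noetherian scheme is open if it is stable under generization. So some point of $U$ specializes to a point of $Z$. By \cite[Tag 054F]{Stacks}, there are a discrete valuation ring $(\cO,\fm,k)$ and a map $\Spec\cO\to\Spec R$ sending the generic point to $U$ and the closed point to $Z$. Thus $0\neq I\cO\subset\fm$. Choose $f\in I$ with nonzero image in $\cO$.

The first factor of $Y$ is killed by $i^*$, by Lemma~\ref{lem:contractible}. The second is killed by $j^*$, because $\Perf(U)$ is idempotent. Both functors are symmetric monoidal, so $i^*Y=0$ and $j^*Y=0$.

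By (K1), the formula
\[
F(\cC)=\KH(\cC\otimes_R\Perf(\cO\on\fm))
\]
defines an object of $\SH(R)$. It is supported on $Z$, since $\Perf(U)\otimes_R\Perf(\cO\on\fm)=0$. In particular $\map(X_f\otimes h(\Perf(U)),F)=0$. Lemma~\ref{lem:null} now gives
\[
\map(Y,F)\simeq\map(X_f,F)\simeq\fib\bigl(F(R)\to F(T_f)\bigr)\simeq\K(k)\oplus\Sigma^{-1}\K(k).
\]

Finally, let $\Lambda$ be a nonzero ring. As $Y$ is compact,
\[
\map(Y,F\otimes\Lambda)\simeq\map(Y,F)\otimes\Lambda .
\]
This is nonzero because $\pi_0(\K(k)\otimes\Lambda)=\Lambda$. Since $F\otimes\Lambda$ is a $\Lambda$-module, every map to it from a shift of $Y$ factors through the corresponding shift of $Y\otimes\Lambda$. Hence $Y\otimes\Lambda\neq0$.
\end{proof}

\begin{cor}\label{cor:reduced}
If $R$ is reduced, then $(R,I)$ has the localization property if and only if $Z\to\Spec R$ is an open immersion.
\end{cor}

\begin{proof}
If localization holds, then the underlying set of $Z$ is open, by (L1) and Theorem~\ref{thm:invisible}. On this open set the ideal $I$ is nilpotent, hence zero.

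Conversely, suppose that $Z$ is open. Then every $\cC\in\Cat_R^{\ft}$ splits as $\cC_Z\times\cC_U$, and the square formed by $\cC$, $\cC_Z$, $\cC_U$ and $0$ is a Nisnevich square. So $\SH(R)\simeq\SH(R/I)\times\SH(U)$, and \eqref{eq:loc} is a split cofiber sequence.
\end{proof}

\begin{exm}
Localization fails for $\Spec\mathbb{F}_p\to\Spec\ZZ$, and for the origin of the affine line over any field. In both cases the closed subscheme and the ambient scheme are regular.
\end{exm}

\begin{rmk}
The proof of Morel and Voevodsky uses that a section of a smooth scheme over $Z$ extends Nisnevich locally. The augmentation of $T_f\otimes_RR/I$ is a noncommutative section over $Z$, and it extends only over those thickenings of $Z$ on which $f$ vanishes. So finite type is too weak a substitute for smoothness at this step. Theorem~\ref{thm:invisible} shows that noncommutative Nisnevich descent does not compensate for this. Restricting to connective algebras does not remove the obstruction either, since $T_f$ is connective.
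\end{rmk}

\section{Nilpotent thickenings}\label{sec:nil}

If $I$ is nilpotent then $U$ is empty, and Theorem~\ref{thm:invisible} says nothing. Here we treat this case with nonconnective algebras. The argument does not require $I$ to be nilpotent.

\subsection{Two matrix factorizations}

\begin{cnstr}\label{cnstr:E}
Let $P=\ZZ[a,b]$, and let $u$ be a central variable of degree $2$. Let $M$ be the free graded $P[u^{\pm1}]$-module on generators $e_0$ and $e_1$ of degrees $0$ and $1$. Define a $P[u^{\pm1}]$-linear operator $\delta$ of degree $-1$ by
\[
\delta e_1=a\,e_0,\qquad\delta e_0=b\,u^{-1}e_1 .
\]
Its square $ab\,u^{-1}$ is central. So the graded commutator with $\delta$ makes
\[
E=\End_{P[u^{\pm1}]}(M)
\]
a dg $P$-algebra.

For an animated commutative ring $Q$ and a map $P\to Q$ given by $(\alpha,\beta)$, write $E_Q(\alpha,\beta)=E\otimes_PQ$. The ring $P$ has finite global dimension, and $E$ is a complex of free $P$-modules. Hence $E$ is homotopically flat. For an ordinary ring $Q$, the algebra $E_Q(\alpha,\beta)$ is therefore obtained simply by substituting $\alpha$ and $\beta$ in the formulas above.
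\end{cnstr}

\begin{lem}\label{lem:unit}
Let $\cO$ be a discrete valuation ring with uniformizer $\pi$. Let $n\geq1$ and $\cO'=\cO/\pi^{n+1}$, and let $f$ be a generator of the ideal $(\pi^n)\subset\cO'$. Then the class of the free module of rank one is
\begin{enumerate}
\item zero in $\KH_0(E_{\cO'}(\pi,0))$;
\item nonzero in $\KH_0(E_{\cO'}(\pi,f))$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $A=\cO'[u^{\pm1}]$, and let $k$ be the residue field. In both cases $\delta^2=0$, so $M$ specializes to a dg $A$-module. We call these modules $M_0$ and $M_1$ respectively.

(1) The module $M_0$ is the cone of $\pi\colon A\to A$. By the octahedral axiom, the thick subcategory that it generates contains the cone of $\pi^{n+1}=0$, which is $A\oplus\Sigma A$. So $M_0$ generates $\Perf(A)$. We obtain an equivalence
\[
\Perf(E_{\cO'}(\pi,0))\simeq\Perf(A)
\]
sending the free module to $M_0$, whose class is $[A]-[A]=0$.

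(2) As a complex of $\cO'$-modules, $M_1$ is
\[
\cdots\longrightarrow\cO'\xrightarrow{\ f\ }\cO'\xrightarrow{\ \pi\ }\cO'\xrightarrow{\ f\ }\cO'\longrightarrow\cdots .
\]
It is acyclic, because $(\pi)$ and $(f)$ are each other's annihilators. Thus it is a complete resolution of $k$.

The ring $\cO'$ is self-injective. Buchweitz's equivalence \cite{Buc21} therefore identifies the dg category of acyclic complexes of finite free $\cO'$-modules with
\[
\Dsg(\cO')=\Db(\cO')/\Perf(\cO'),
\]
and it sends $M_1$ to $k$. The inclusion of dg algebras $\End_A(M_1)\subset\End_{\cO'}(M_1)$ then gives an exact functor
\[
\Perf(E_{\cO'}(\pi,f))\longrightarrow\Dsg(\cO')
\]
sending the free module to $k$. It remains to show that $[k]\neq0$ in $\KH_0(\Dsg(\cO'))$.

Consider the exact sequence
\[
\KH_0(\cO')\longrightarrow\KH_0(\Db(\cO'))\longrightarrow\KH_0(\Dsg(\cO')).
\]
By (K2), the first group is $\ZZ$, generated by $[\cO']$. Restriction of scalars $\Db(\cO')\to\Perf(\cO\on\pi)$ and (K3) define a length homomorphism $\KH_0(\Db(\cO'))\to\ZZ$. It sends $[k]$ to $1$ and $[\cO']$ to $n+1\geq2$. Hence $[k]$ is not in the image of the first map, so its image under the second is nonzero.
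\end{proof}

\subsection{Jets leaving a closed subscheme}

\begin{dfn}
A \emph{jet leaving $Z$} is a ring map $R\to\cO/\pi^m$, where $\cO$ is a discrete valuation ring with uniformizer $\pi$, under which $I$ generates a nonzero proper ideal.
\end{dfn}

\begin{exm}\label{exm:jets}
If the underlying set of $Z$ is not open, we obtain such a jet by truncating the map $R\to\cO$ from the proof of Theorem~\ref{thm:invisible}. For $R=\cO/\pi^{n+1}$ and $I=(\pi^n)$ with $n\geq1$, the identity of $R$ is a jet leaving $Z$.
\end{exm}

\begin{thm}\label{thm:jets}
If there is a jet leaving $Z$, then $\KH_Z$ is not in the essential image of $i_*\colon\SH(R/I)\to\SH(R)$. In particular, $(R,I)$ does not have the localization property.
\end{thm}

\begin{proof}
The ideal generated by $I$ in $\cO/\pi^m$ is $(\pi^n)$ for some $n$ with $1\leq n<m$. Pass to the quotient $\cO'=\cO/\pi^{n+1}$, and choose $f\in I$ whose image generates $(\pi^n)\subset\cO'$. Consider the two algebras
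\[
E_0=E_{\cO'}(\pi,0),\qquad E_1=E_{\cO'}(\pi,f).
\]
We regard $\Perf(E_0)$ and $\Perf(E_1)$ as $R$-linear categories under $\Perf(\cO')$.

Let $Q$ be the animated ring $\cO'\otimes_RR/I$. Then
\[
E_0\otimes_RR/I\simeq E_Q(\pi,0),\qquad E_1\otimes_RR/I\simeq E_Q(\pi,f).
\]
The element $f$ vanishes in $\pi_0Q=\cO'/I\cO'$. Since $P$ is a free animated ring, the two maps $P\to Q$ given by $(\pi,0)$ and $(\pi,f)$ are homotopic. So the two algebras above are equivalent as $Q$-algebras. In particular, their categories of perfect modules are equivalent as $R/I$-linear categories under $\Perf(Q)$.

Suppose that $\KH_Z$ lies in the image of $i_*$. By Lemma~\ref{lem:test}, the spectra $\KH_Z(E_0)$ and $\KH_Z(E_1)$ are then equivalent under $\KH_Z(\cO')$. The ideal $I$ is nilpotent in $\cO'$, so $\KH_Z$ agrees with $\KH$ on $\cO'$, $E_0$ and $E_1$. By Lemma~\ref{lem:unit}, the class $[\cO']\in\KH_0(\cO')$ dies in $\KH_0(E_0)$ but not in $\KH_0(E_1)$. This is a contradiction.

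The last assertion follows from (L2), as $\KH_Z$ is supported on $Z$.
\end{proof}

\begin{cor}\label{cor:nil}
Suppose that $I$ is nilpotent and that there is a jet leaving $Z$. Then $i^*\colon\SH(R)\to\SH(R/I)$ is not an equivalence. Moreover, there is $\cC\in\Cat_R^{\ft}$ for which $\KH(\cC)\to\KH(\cC\otimes_RR/I)$ is not an equivalence.
\end{cor}

\begin{proof}
Here $\KH_Z=\KH$. By Theorem~\ref{thm:jets}, the functor $i_*$ is not essentially surjective, so its left adjoint is not an equivalence. If the map in the statement were an equivalence for all $\cC$ of finite type, we would have $\KH\simeq i_*\KH$, again contradicting the theorem.
\end{proof}

\section{Formal completions}\label{sec:formal}

We finish by showing what survives of (L2). Write $R_n=R/I^n$ and $i_n\colon\Spec R_n\to\Spec R$.

\begin{thm}\label{thm:formal}
Let $F$ be a finitary $\Aff^1$-invariant localizing invariant on $\Cat_R$ that is supported on $Z$. Then there are objects $G_n\in\SH(R_n)$ and an equivalence
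\[
F\simeq\colim_n\,(i_n)_*G_n .
\]
If the underlying set of $Z$ is not open, then $\KH_Z$ is such an invariant, and it lies in the essential image of none of the functors $(i_n)_*$.
\end{thm}

\begin{proof}
The finitely generated $I$-power torsion modules form an abelian category, which is the union of the categories of finitely generated $R_n$-modules. By the Artin--Rees lemma, its bounded derived category is the full subcategory $\Db(R\on I)\subset\Db(R)$ of complexes with $I$-power torsion homology. Bounded derived categories commute with filtered colimits along exact functors, so
\[
\colim_n\Db(R_n)\simeq\Db(R\on I).
\]
Let $\cD_n\subset\Db(R_n)$ consist of the objects that are perfect over $R$. This is a thick subcategory, hence an $R_n$-linear one. Restricting the equivalence above gives $\colim_n\cD_n\simeq\Perf(R\on I)$.

For $\cC\in\Cat_R^{\ft}$ there is a Verdier sequence
\[
\cC\otimes_R\Perf(R\on I)\longrightarrow\cC\longrightarrow\cC\otimes_R\Perf(U),
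\]
and $F$ vanishes on its last term. Since $F$ is finitary, we get $F(\cC)\simeq\colim_nF(\cC\otimes_R\cD_n)$, naturally in $\cC$.

For $\cB\in\Cat_{R_n}$ put $G_n(\cB)=F(\cB\otimes_{R_n}\cD_n)$. This is an $\Aff^1$-invariant localizing invariant, and
\[
((i_n)_*G_n)(\cC)=F(\cC\otimes_R\cD_n).
\]
This proves the first assertion. The second follows from Example~\ref{exm:jets} and Theorem~\ref{thm:jets} applied to the ideal $I^n$, because $\KH_Z$ depends only on the underlying set of $Z$.
\end{proof}

Over a discrete valuation ring, every thickening contributes new motives.

\begin{cor}
Let $R$ be a discrete valuation ring and $I=(\pi)$ its maximal ideal. Then the essential images of the functors $(i_n)_*$, for $n\geq1$, form a strictly increasing chain.
\end{cor}

\begin{proof}
The inclusions hold because $i_n$ factors through $i_{n+1}$. The invariant $F=\KH(-\otimes_RR_{n+1})$ is in the image of $(i_{n+1})_*$. The $R$-algebras $E_R(\pi,0)$ and $E_R(\pi,\pi^n)$ have the same base change to $R_n$. By Lemma~\ref{lem:unit}, the class $[R_{n+1}]\in\pi_0F(R)$ dies in $\pi_0F(E_R(\pi,0))$ but not in $\pi_0F(E_R(\pi,\pi^n))$. Lemma~\ref{lem:test} shows that $F$ is not in the image of $(i_n)_*$.
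\end{proof}

By Example~\ref{exm:jets} and Theorem~\ref{thm:jets}, the only pairs $(R,I)$ not settled above are those where $Z$ is a proper nilpotent subscheme of an open and closed subscheme, and no jet leaves $Z$. Such pairs exist. Take $R=k[x,y]/(x^2,y^2)$ and $I=(xy)$. In $\cO/\pi^m$, any two elements of square zero are divisible by $\pi^{\lceil m/2\rceil}$, so their product vanishes.

\begin{qst}\label{qst:remaining}
Let $I$ be a nilpotent ideal such that no jet leaves $Z$. Is $i^*\colon\SH(R)\to\SH(R/I)$ an equivalence?
\end{qst}

\end{document}
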